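\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{corol}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\T}{\mathbf{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\sR}{\mathcal{R}}

\begin{document}

\title{Square roots and a non-Valdivia compact group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{{\it 2020 Mathematics Subject Classification:}
Primary: 54D30. Secondary: 54C15, 22C05.}
\keywords{Valdivia compact space, compact group, retraction, square root}

\begin{abstract}
Kubi\'s and Uspenskij proved that a compact connected Abelian group of
weight $\omega_1$ can fail to be Valdivia compact. We give an elementary
proof, with no cohomology, Pontryagin duality or indecomposable groups.
Our group is defined by explicit equations in a product of circles. One of its
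coordinates has a continuous square root on each metrizable closed subset,
but none on the whole group. No Valdivia compact space carries such a function.
\end{abstract}

\maketitle

\section{Introduction}

All spaces in this note are Hausdorff, and all maps are continuous.
The {\em support} of a point $x$ of a cube $[0,1]^A$ is the set
$\{a\in A:x_a\ne0\}$. The {\em Valdivia compact} spaces are, up to
homeomorphism, those closed subsets of cubes in which the points of countable
support are dense. Every product of compact metric spaces is an example.

These spaces go back to Argyros, Mercourakis and Negrepontis \cite{AMN}, and
Kalenda's survey \cite{Kalenda} gives an account of their theory. One of the
problems in that survey was whether an open image of a Valdivia compact space
must be Valdivia compact. Kubi\'s and Uspenskij \cite{KU} found a
counterexample among compact connected Abelian groups. They took the
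Pontryagin dual $X$ of an uncountable indecomposable torsion-free group,
identified the latter with the \v Cech cohomology group $H^1(X,\Z)$, and
showed that the cohomology of a Valdivia compact space has many countable
direct summands. By the same method, Kubi\'s \cite{K} later proved that a
connected Abelian group which is Valdivia compact is a product of metrizable
groups. Chigogidze \cite{Ch} used \v S\v cepin's spectral theorem to show that
every Valdivia compact group is homeomorphic to a product of compact metric
spaces. To get an example from either of these results, one still has to
exhibit a group which is not such a product.

Here we prove the theorem of \cite{KU} directly, by asking which circle-valued
maps have square roots. On a Valdivia compact space this is decided by the
metrizable closed subsets, and we write down a group on which it is not.
Besides compactness, the argument needs three textbook facts: the circle minus
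a point carries a branch of the square root; a decreasing sequence of compact
connected spaces has connected intersection; and $C(M)$ is separable when $M$
is compact metric.

As in \cite{KU}, the group lies outside a larger class $\sR$, introduced in
\cite{BKT}. Call a transfinite inverse sequence
$\{X_\alpha;p_\alpha^\beta:\alpha<\beta<\kappa\}$ of compact spaces
{\em retractive} if each $p_\alpha^\beta$ has a continuous right inverse and,
for each limit ordinal $\delta<\kappa$, the natural map
$X_\delta\to\varprojlim_{\alpha<\delta}X_\alpha$ is a homeomorphism. Then
$\sR$ consists of the spaces generated from compact metric spaces by
repeatedly taking limits of retractive sequences. A non-metrizable Valdivia
compact space is the limit of a retractive sequence of Valdivia compact spaces
of smaller weight (\cite{AMN}, \cite[Thm.~3.6.2]{Kalenda}), so all Valdivia
compact spaces belong to $\sR$. Remark~\ref{direct} shows how to do without
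this inclusion.

The plan of finding a property that survives retractive limits is taken from
\cite{KU}. Our property is an elementary substitute for their use of
$H^1(X,\Z)$, which is the group of homotopy classes of maps from $X$ to the
circle. The equations defining our group imitate the expansion of a $2$-adic
integer. They were suggested by Baer's classical indecomposable groups, the
pure subgroups of the $p$-adic integers (see \cite[Section~88]{F}), although
no result about those groups is used. The proof of
Proposition~\ref{p2}(b) is the parity argument familiar from the Borsuk--Ulam
theorem in dimension two.

\section{Proof of the main theorem}

\begin{thm}[Main Theorem; Kubi\'s--Uspenskij \cite{KU}]\label{main}
Some compact connected Abelian group of weight $\omega_1$ lies outside the
class $\sR$. In particular, this group is not Valdivia compact.
\end{thm}

Write $\T$ for the multiplicative group of complex numbers of modulus one.
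A map $f:X\to\T$ is a {\em square} if $f=h^2$ for some map $h:X\to\T$.
Products and quotients of squares are squares. Composing with a branch of the
square root, we see that {\em a map which omits a value of $\T$ is a square}.

\begin{prop}\label{p1}
Let $X\in\sR$. If a map $f:X\to\T$ is a square on every metrizable closed
subset of $X$, then $f$ is a square.
\end{prop}

\begin{proof}
For metrizable $X$ there is nothing to prove. So it is enough to treat the
limit $X$ of a retractive sequence $\{X_\alpha;p_\alpha^\beta\}$ whose terms
satisfy the assertion. Let $p_\alpha:X\to X_\alpha$ be the projections.
The closed sets
\[
F_\alpha=\{(x,y)\in X\times X:\ p_\alpha(x)=p_\alpha(y),\ f(x)=-f(y)\}
\]
decrease. Their intersection is empty, because the projections separate
points. By compactness we can fix $\alpha$ with $F_\alpha=\emptyset$.

The map $p_\alpha$ has a right inverse $j:X_\alpha\to X$
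\cite[Proposition~4.6]{BKT}: starting from the identity of $X_\alpha$, lift
from $X_\beta$ to $X_{\beta+1}$ by a right inverse of $p_\beta^{\beta+1}$, and
pass to the inverse limit at limit stages. Since $j$ is an embedding,
$f\circ j$ is a square on every metrizable closed subset of $X_\alpha$, hence
on $X_\alpha$. Therefore $f'=f\circ j\circ p_\alpha$ is a square.
The points $x$ and $j(p_\alpha(x))$ have the same projection to $X_\alpha$ and
$F_\alpha$ is empty, so $f/f'$ omits $-1$. Thus $f=(f/f')f'$ is a square.
\end{proof}

Fix a set $S\subset\{0,1\}^\omega$ of cardinality $\omega_1$. Denote the
coordinate functions on $\T\times\T^{S\times\omega}$ by $z$ and $x_{s,n}$, and
let $G$ be the closed subgroup defined by the equations
\begin{equation}\label{eq}
x_{s,n}=z^{s(n)}\,x_{s,n+1}^2\qquad(s\in S,\ n<\omega).
\end{equation}

\begin{prop}\label{p2}
The compact group $G$ has the following properties:
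\begin{itemize}
\item[(a)] $G$ is connected;
\item[(b)] $z$ is not a square on $G$;
\item[(c)] $z$ is a square on every metrizable closed set $M\subset G$.
\end{itemize}
\end{prop}

\begin{proof}
(a) Let $G_N$ be defined by those equations \eqref{eq} in which $n<N$. On
$G_N$ the coordinates $z$ and $x_{s,n}$ with $n\ge N$ are arbitrary, and they
determine the other coordinates continuously. So $G_N$ is homeomorphic to a
product of circles, and $G$ is the intersection of the decreasing sequence of
compact connected sets $G_N$.

(b) The point $g$ with coordinates $z=-1$ and $x_{s,n}=(-1)^{s(n)}$ belongs to
$G$, and $g^2=1$. Suppose that $z=h^2$ on $G$, and put $q(y)=h(gy)/h(y)$ for
$y\in G$. Then $q^2=z(g)=-1$, so by (a) the map $q$ is constant, equal to $i$
or to $-i$. This gives the contradiction
\[
-1=q(1)\,q(g)=\frac{h(g)}{h(1)}\cdot\frac{h(g^2)}{h(g)}=1.
\]

(c) Since $C(M)$ is separable and $S$ is uncountable, there are distinct
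$s,t\in S$ such that $|x_{s,0}-x_{t,0}|<2$ on $M$. Consider the maps
$w_k=x_{s,k}/x_{t,k}$ on $M$. By the choice of $s$ and $t$, the map $w_0$
omits $-1$. Let $n$ be the first place where $s$ and $t$ differ, say $s(n)=1$
and $t(n)=0$. By \eqref{eq} we have $w_k=w_{k+1}^2$ for $k<n$, and
$w_n=z\,w_{n+1}^2$. Hence $w_0=w_n^{2^n}$, so $w_n$ omits $e^{\pi i/2^n}$ and
is a square. Then $z=w_n/w_{n+1}^2$ is a square on $M$ as well.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Propositions~\ref{p1} and~\ref{p2}, the compact connected Abelian group $G$
is not in $\sR$. In particular, it is not metrizable. As it lies in a product
of $\omega_1$ circles, its weight is exactly $\omega_1$.
\end{proof}

The application to open maps given in \cite{KU} also becomes explicit. Let
$K=\{u\in\T^\omega:u_n=u_{n+1}^2\text{ for all }n\}$ be the dyadic solenoid.

\begin{corol}
The group $G$ is an open image of the Valdivia compact space $K^{\omega_1}$.
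\end{corol}

\begin{proof}
Put $m(s,n)=\sum_{k<n}2^ks(k)$. For $u\in K$, the sequence
$y_n=u_n^{-m(s,n)}$ satisfies $y_n=u_0^{s(n)}y_{n+1}^2$, because
$u_{n+1}^2=u_n$ and $u_n^{2^n}=u_0$. The other solutions of this recurrence
are the termwise products of $(y_n)$ with elements of $K$. Since $u_0$ takes
every value in $\T$, the formulas
\[
z=u_0,\qquad x_{s,n}=v^s_n\,u_n^{-m(s,n)}\qquad(u\in K,\ v^s\in K)
\]
define a continuous homomorphism of $K\times K^S$ onto $G$. Like every
epimorphism of compact groups, it is open.
\end{proof}

\begin{rem}\label{direct}
For a Valdivia compact space $X\subset[0,1]^A$, the conclusion of
Proposition~\ref{p1} also follows from the standard closing-off argument
(cf.\ \cite{AMN}), with no mention of $\sR$. For $B\subset A$, let $r_B$
replace the coordinates outside $B$ by zeros. By compactness, as above, there
is a finite set $B_0\subset A$ such that $f(x)\ne-f(y)$ whenever $x,y\in X$
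agree on $B_0$. Given a countable set $B_n$, choose a countable set
$D_n\subset X$ of countably supported points with $r_{B_n}(D_n)$ dense in
$r_{B_n}(X)$, and add their supports to $B_n$ to obtain $B_{n+1}$. Put
$B=\bigcup_nB_n$. Then $\bigcup_nD_n$ is a dense subset of the compact
metrizable set $r_B(X)$, so $r_B(X)\subset X$. Hence $f'=f\circ r_B$ is a
square on $X$. As $f/f'$ omits $-1$, the map $f$ is a square too.
\end{rem}

\end{document}
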